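# Continuous dependence of Riemann mappings on Weil–Petersson curves: a proof by compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wu proved that the tangent angle of a Weil–Petersson curve, viewed in $H^{1/2}$ as a function of arc-length, is a topological coordinate on the Weil–Petersson Teichmüller space. Thus the curve, its Riemann mappings and its conformal sewing depend continuously on one another. We give a short proof of this theorem. The main observation is that pull-back operators on $H^{1/2}$ converge strongly as soon as the homeomorphisms converge pointwise and the logarithms of their derivatives stay bounded in $H^{1/2}$. No holomorphic family of quasiconformal extensions is needed. The topological group property and the $H^{1/2}$ description of Weil–Petersson homeomorphisms, on which earlier proofs rely, come out as consequences.

## 1 Background

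Let $\Gamma$ be an oriented Jordan curve through $\infty$. Let $f$ and $g$ map the upper half plane $\mathbb U$ and the lower half plane $\mathbb U^*$ conformally onto the left and right sides of $\Gamma$, fixing $\infty$. The homeomorphism $h=f^{-1}\circ g$ of $\mathbb R$ is a conformal sewing of $\Gamma$. We are concerned with how $f$, $g$ and $h$ vary with $\Gamma$.

For a chord-arc curve, the arc-length parametrization satisfies $z'=e^{ib}$, where $b$ ranges over an open subset of real BMO (David [Da]). Coifman and Meyer [CM] proved that $\log (f^{-1}\circ z)'$ is a real-analytic function of $b$, and Semmes [Se] gave a quasiconformal approach to their theorem. To reach $\log f'$ itself one must make a change of variable that moves with the curve, and continuity may be lost at that step.

Shen and Wu [SW] showed that it is not lost for Weil–Petersson curves, with $H^{1/2}$ in place of BMO. They extend $z$ to a bi-Lipschitz map with square integrable Beltrami coefficient, perturb it by Semmes' construction, and prove that the resulting coefficients vary holomorphically. They then apply the topological group theorem of Takhtajan and Teo [TT] and the real-analytic model of [ST]. Wei and Matsuzaki [WM2] gave a more conceptual proof, which also covers $p$-Weil–Petersson curves. They show that simultaneous uniformization yields a biholomorphic map into a Besov space, and then use the group theorem. This approach is developed further in [Ma1].

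Both routes obtain continuity from an analyticity theorem. Here we obtain it directly. The change of variable only has to be bounded in norm and to converge pointwise, and both properties follow from the classical theory of quasicircles.

Throughout, $\zeta=x+iy$, and $C(\cdot)$ is a constant depending only on its arguments. We write $A\lesssim B$ for $A\le CB$, where $C$ is independent of the point or interval under consideration. The mean of $u$ over a bounded interval $I$ is $u_I$.

## 2 Introduction and statement of results

**2.1 Models of the Weil–Petersson Teichmüller space.** The space $H^{1/2}$ consists of the locally integrable functions on $\mathbb R$ for which
$$\|u\|^2=\frac1{4\pi^2}\iint_{\mathbb R^2}\frac{|u(s)-u(t)|^2}{(s-t)^2}\,ds\,dt<\infty .$$
Let $\mathcal H$ be $H^{1/2}$ modulo constants, and $\mathcal H_{\mathbb R}$ its real part. Let $\mathcal D^+$ and $\mathcal D^-$ be the Dirichlet spaces of $\mathbb U$ and $\mathbb U^*$ modulo constants, with $\|\Phi\|^2=\frac1\pi\iint|\Phi'|^2dxdy$.

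For a Beltrami coefficient $\mu$ on $\mathbb U$, let $f^\mu$ be the quasiconformal self-map of $\mathbb U$ with coefficient $\mu$. Let $f_\mu$ be the quasiconformal map of the plane with coefficient $\mu$ on $\mathbb U$ and $0$ on $\mathbb U^*$. Both are normalized to fix $0,1,\infty$. Two coefficients are equivalent if they give the same $f^\mu|_{\mathbb R}$, or equivalently the same $f_\mu|_{\mathbb U^*}$.

Let $\mathcal M$ be the set of Beltrami coefficients with $\mu/y\in L^2(\mathbb U)$, under the norm $\|\mu\|_\infty+\|\mu/y\|_{L^2}$. The Weil–Petersson Teichmüller space $\mathcal T$ is the set of classes $[\mu]$ with $\mu\in\mathcal M$. We identify it with
$$\mathrm{WP}_0(\mathbb R)=\{f^\mu|_{\mathbb R}:\mu\in\mathcal M\}.$$
A Weil–Petersson curve is a curve $f_\mu(\hat{\mathbb R})$ with $\mu\in\mathcal M$, or its image under a similarity.

We take from Weil–Petersson theory only the following description of the standard models. It involves neither arc-length nor the derivative of a sewing.

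**Proposition 2.1** ([Cu], [TT]; [STW] for the half plane). *The standard topology of $\mathcal T$ is the quotient topology from $\mathcal M$. It is also the topology induced by the Schwarzian derivative of $f_\mu|_{\mathbb U^*}$ in $L^2(\mathbb U^*,y^2dxdy)$. A class $[\mu]$ belongs to $\mathcal T$ if and only if $G=\log(f_\mu|_{\mathbb U^*})'$ belongs to $\mathcal D^-$, and the map $\mu\mapsto G$ is continuous from $\mathcal M$ to $\mathcal D^-$.*

The Schwarzian derivative $G''-\frac12(G')^2$ is a continuous function of $G$, because $|yG'|\le\|G\|$ and $\|yG''\|_{L^2}\lesssim\|G\|$. Hence
$$[\mu]\mapsto G\ \text{ is a homeomorphism of }\mathcal T\text{ onto its image in }\mathcal D^-. \tag{2.1}$$

A locally rectifiable curve $\Gamma$ through $0$ and $\infty$ is *normalized* if its arc-length parametrization with $z(0)=0$ satisfies $z(1)>0$. We then choose $f$ and $g$ to agree with $z$ at $0,1,\infty$.

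Weil–Petersson curves are locally rectifiable (Lemma 4.2 below). So each $[\mu]\in\mathcal T$ determines exactly one normalized curve $c f_\mu(\hat{\mathbb R})$ with $c>0$, and every normalized Weil–Petersson curve arises in this way. For this curve,
$$g=cf_\mu|_{\mathbb U^*},\qquad f=cf_\mu\circ(f^\mu)^{-1},\qquad h=f^\mu|_{\mathbb R}. \tag{2.2}$$

**2.2 Statement of main results.** For $b\in\mathcal H_{\mathbb R}$ put
$$z_b(s)=\int_0^se^{ib(t)}dt,\qquad \kappa(b)=\inf_I|(e^{ib})_I|,\qquad \hat{\mathcal T}=\{b\in\mathcal H_{\mathbb R}:\kappa(b)>0\}.$$
Thus $b\in\hat{\mathcal T}$ means that $z_b$ parametrizes a chord-arc curve $\Gamma_b$. We choose the additive constant in $b$ so that $z_b(1)>0$, and write $f_b,g_b,h_b$ for the mappings of the normalized curve $\Gamma_b$.

The first theorem shows that $\hat{\mathcal T}$ is the parameter space of [SW]. It contains Theorems 2.1 and 2.2 of that paper; for bounded curves see Bishop [Bi].

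**Theorem 2.1.** *The set $\hat{\mathcal T}$ is open in $\mathcal H_{\mathbb R}$, and $b\mapsto\Gamma_b$ is a bijection from $\hat{\mathcal T}$ onto the set of normalized Weil–Petersson curves.*

The main theorem is Theorems 2.3 and 2.4 of [SW].

**Theorem 2.2.** *Each of the following maps is a homeomorphism:*

(a) *$b\mapsto h_b$, from $\hat{\mathcal T}$ onto $\mathrm{WP}_0(\mathbb R)=\mathcal T$; equivalently, $b\mapsto g_b$, onto the conformal mapping model of $\mathcal T$;*

(b) *$b\mapsto\log h_b'$, from $\hat{\mathcal T}$ onto $\mathcal H_{\mathbb R}$;*

(c) *$b\mapsto\log f_b'$ and $b\mapsto\log g_b'$, from $\hat{\mathcal T}$ onto their images in $\mathcal D^+$ and $\mathcal D^-$.*

We also recover Corollary 2.1 and Theorem 2.5 of [SW]. Let $\hat{\mathcal T}_e$ be the set of $u\in\mathcal H$ for which $\gamma_u(x)=\int_0^xe^{iu}$ is a homeomorphism of $\hat{\mathbb R}$ onto a Weil–Petersson curve.

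**Theorem 2.3.** *$\hat{\mathcal T}$ is contractible, and $\hat{\mathcal T}_e$ is a contractible domain in $\mathcal H$.*

**Remark.** The statements are due to Shen and Wu; what is offered here is the proof. It gives continuity only. We do not reprove the real-analyticity results of [SW, Theorem 7.1], [WM2] and [Ma1], which Theorem 2.2 does not need.

## 3 On $H^{1/2}$ functions and changes of variable

We use three classical facts.

**(H1)** With $\hat u(\xi)=\int u(x)e^{-ix\xi}dx$, we have $\|u\|^2=\frac1{4\pi^2}\int|\xi||\hat u|^2d\xi$, and $C_c^\infty(\mathbb R)$ is dense in $\mathcal H$. Boundary values give an isometric orthogonal decomposition $\mathcal H=\mathcal D^+\oplus\mathcal D^-$, written $u=u^++u^-$. The map $\operatorname{Im}:\mathcal D^\pm\to\mathcal H_{\mathbb R}$ is bijective, and
$$\|\operatorname{Re}\Phi\|=\|\operatorname{Im}\Phi\|=\|\Phi\|/\sqrt2\qquad(\Phi\in\mathcal D^\pm).$$
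If $u(\zeta)$ denotes the Poisson integral of $u$, then $u(\cdot+i\varepsilon)\to u$ in $\mathcal H$ and in $L^1_{\rm loc}$ as $\varepsilon\to0$.

**(H2)** ([BA], [NS]) Let $\sigma$ be a quasisymmetric homeomorphism of $\mathbb R$ with constant $Q$, and suppose that $\sigma$ and $\sigma^{-1}$ are locally absolutely continuous. Then $\|u\circ\sigma\|\le C(Q)\|u\|$ and $\|u\circ\sigma^{-1}\|\le C(Q)\|u\|$. This is the quasi-invariance of the Dirichlet integral.

**(H3)** For real $u\in H^{1/2}$ and the Poisson kernel $P_\zeta$,
$$\int_{\mathbb R} e^{u}P_\zeta\,dt\le \exp\big(u(\zeta)+\tfrac12\|u\|^2\big).$$
This is the first Lebedev–Milin inequality [Du, §5.1], transferred to $\mathbb U$ by a Möbius map.

For $I=[x-y,x+y]$ write $\zeta_I=x+iy$. The Cauchy–Schwarz inequality gives
$$(|u-u_I|)_I\le2\pi\|u\|. \tag{3.1}$$
In particular, if $u_n\to u$ in $\mathcal H$, the representatives with mean zero on $[0,1]$ converge in $L^1_{\rm loc}$.

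Since $P_{\zeta_I}\ge1/(\pi|I|)$ on $I$, (H3) gives for real $u$
$$(e^u)_I\le\pi\exp\big(u(\zeta_I)+\tfrac12\|u\|^2\big). \tag{3.2}$$
Multiply the inequalities (3.2) for $u$ and $-u$, and use Jensen's inequality $e^{\mp u_I}\le(e^{\mp u})_I$. This yields
$$(e^{|u-u_I|})_I\le2\pi^2e^{\|u\|^2}. \tag{3.3}$$
For complex-valued functions it follows that
$$\sup_n\|u_n\|<\infty\ \text{ and }\ u_n\to u\text{ in }L^1_{\rm loc}\quad\Longrightarrow\quad e^{u_n}\to e^u\text{ in }L^1_{\rm loc}. \tag{3.4}$$
Indeed, on each interval $e^{u_n}$ converges in measure, and it is bounded in $L^2$ by (3.3) applied to $2\operatorname{Re}u_n$.

Let $\mathcal W$ be the set of functions
$$\sigma(x)=\int_0^xe^u\Big/\int_0^1e^u,\qquad u\in\mathcal H_{\mathbb R}.$$
The map $\sigma\mapsto\log\sigma'$ is a bijection of $\mathcal W$ onto $\mathcal H_{\mathbb R}$.

**Lemma 3.1.** *If $\sigma\in\mathcal W$ and $\|\log\sigma'\|\le M$, then $\sigma$ is a quasisymmetric homeomorphism of $\mathbb R$ with constant $C(M)$, and $\int_{-R}^R(\sigma')^2\le C(M,R)$. Moreover, $\mathcal W$ is a group.*

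*Proof.* Put $u=\log\sigma'$. For $J\subset I$ and $\lambda=|I|/|J|$, (3.1) gives $u_I\le u_J+2\pi M\lambda$. By (3.3) and Jensen's inequality,
$$\frac{|\sigma(I)|}{|I|}\le\big((e^{2u})_I\big)^{1/2}\le C(M)e^{u_I}\le C(M,\lambda)\frac{|\sigma(J)|}{|J|}.$$
Taking $J$ to be either half of $I$ shows that $\sigma$ is quasisymmetric and unbounded in both directions. Taking $J=[0,1]$ and $I=[-R,R]$, with $R\ge1$, gives the integral bound.

Since $\sigma'>0$ almost everywhere, $\sigma^{-1}$ is locally absolutely continuous. The group property now follows from (H2) and
$$\log(\sigma^{-1})'=-(\log\sigma')\circ\sigma^{-1},\qquad\log(\sigma\circ\tau)'=(\log\sigma')\circ\tau+\log\tau'.\quad\square \tag{3.5}$$

For elements of $\mathcal W$, write $\sigma_n\rightharpoonup\sigma$ if
$$\sigma_n\to\sigma\ \text{pointwise}\qquad\text{and}\qquad\sup_n\|\log\sigma_n'\|<\infty .$$
By monotonicity, the convergence is then locally uniform.

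**Lemma 3.2.** *Let $\sigma_n,\sigma,\tau_n,\tau\in\mathcal W$.*

(i) *If $\log\sigma_n'\to\log\sigma'$ in $\mathcal H$, then $\sigma_n\rightharpoonup\sigma$.*

(ii) *If $\sigma_n\rightharpoonup\sigma$ and $\tau_n\rightharpoonup\tau$, then $\sigma_n^{-1}\rightharpoonup\sigma^{-1}$ and $\sigma_n\circ\tau_n\rightharpoonup\sigma\circ\tau$.*

*Proof.* Part (i) follows from (3.4). In (ii), pointwise convergence follows from monotonicity and local uniform convergence. The norm bounds follow from (3.5), Lemma 3.1 and (H2). $\square$

The next lemma is the heart of the proof. Strong convergence of pull-backs is known when $\sigma_n\to\sigma$ in the Teichmüller topology (see [Sh], [Ma2, Theorem 4.8] and [SW, Proposition 7.1]). In our application, convergence of that strength is part of what has to be proved. It turns out to be unnecessary.

**Lemma 3.3.** *If $\sigma_n\rightharpoonup\sigma$ and $v_n\to v$ in $\mathcal H$, then $v_n\circ\sigma_n\to v\circ\sigma$ in $\mathcal H$.*

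*Proof.* By Lemma 3.1 and (H2), the pull-backs by $\sigma_n$ and $\sigma$ have a common norm bound $A$. For $\phi\in C_c^\infty$ put $d_n=\phi\circ\sigma_n-\phi\circ\sigma$. Then
$$\|v_n\circ\sigma_n-v\circ\sigma\|\le A\|v_n-\phi\|+A\|v-\phi\|+\|d_n\|.$$
By density, it suffices to show that $\|d_n\|\to0$.

The functions $d_n$ are supported in a fixed interval, and they tend to $0$ in $L^2$ by bounded convergence. Their derivatives are bounded in $L^2$ by Lemma 3.1. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$\|d_n\|^2\le\frac1{2\pi}\|d_n\|_{L^2}\|d_n'\|_{L^2}\to0.\qquad\square$$

To recover a Riemann mapping from a sewing we use one more inequality. It expresses the invariance of the symplectic form of Nag and Sullivan [NS]; see also [HS]. It is applied to the sewing equation in the spirit of [Sh] and [FVW, §5].

**Lemma 3.4.** *If $h\in\mathcal W$ and $\Phi\in\mathcal D^+$, then $\|\Phi\|\le\|(\Phi\circ h)^+\|$.*

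*Proof.* Put $q(u)=\|u^+\|^2-\|u^-\|^2$. If $u$ has compact support and $u'\in L^2$, Plancherel's theorem gives
$$q(u)=\frac1{2\pi i}\int\bar u\,u'\,dx .$$
A change of variable shows that $q(u\circ h)=q(u)$ for $u\in C_c^\infty$. By density and (H2), this holds for all $u\in\mathcal H$. Hence $\|\Phi\|^2=q(\Phi\circ h)\le\|(\Phi\circ h)^+\|^2$. $\square$

## 4 Proof of Theorem 2.1

We use the following classical facts (see [Ah], [Le]).

**(Q1)** Suppose a Jordan curve through $\infty$ satisfies $|z_1-z_2|\le A|z_1-z_3|$ whenever $z_2$ lies between $z_1$ and $z_3$. Then its Riemann mappings extend to $K(A)$-quasiconformal homeomorphisms of $\mathbb C$.

**(Q2)** A $K$-quasiconformal homeomorphism $f$ of $\mathbb C$ satisfies $|f(\zeta_1)-f(\zeta_0)|\le C(K)|f(\zeta_2)-f(\zeta_0)|$ whenever $|\zeta_1-\zeta_0|\le|\zeta_2-\zeta_0|$.

**(Q3)** The $K$-quasiconformal homeomorphisms of $\mathbb C$ fixing $0$ and $1$ form a compact family under locally uniform convergence. So do the quasisymmetric homeomorphisms of $\mathbb R$ fixing $0$ and $1$ with constant at most $Q$.

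For real $r$ we have $|e^{i(b+r)}-e^{i(b+r_I)}|\le|r-r_I|$. So (3.1) gives
$$|\kappa(b+r)-\kappa(b)|\le2\pi\|r\|. \tag{4.1}$$
Hence $\hat{\mathcal T}$ is open, as in [Da].

For $b\in\hat{\mathcal T}$ define increasing homeomorphisms of $\mathbb R$, fixing $0$ and $1$, by
$$\sigma_b=z_b^{-1}\circ f_b,\qquad\tau_b=z_b^{-1}\circ g_b .$$
Then $h_b=\sigma_b^{-1}\circ\tau_b$. Since $f_{-b}(\zeta)=\overline{g_b(\bar\zeta)}$ and $\sigma_{-b}=\tau_b$, each of the next three lemmas also holds for $g$ and $\tau$ in the lower half plane. When a sequence $b_n\to b$ is given, we write $z_n,f_n,\sigma_n,\dots$ for the objects attached to $b_n$, and $z,f,\sigma,\dots$ for those attached to $b$.

**Lemma 4.1.** *If $b_n\to b$ in $\hat{\mathcal T}$, then the $\sigma_n$ are uniformly quasisymmetric, and $\sigma_n\to\sigma$ and $f_n\to f$ locally uniformly.*

*Proof.* By (4.1) there is $\delta>0$ with
$$\delta|s-t|\le|z_n(s)-z_n(t)|\le|s-t|\qquad\text{for all }n,s,t.$$
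By (Q1), the $f_n$ extend to $K$-quasiconformal maps with a common $K$. For $t\ne0$, (Q2) gives
$$\frac{\sigma_n(x+t)-\sigma_n(x)}{\sigma_n(x)-\sigma_n(x-t)}\le\frac1\delta\,\frac{|f_n(x+t)-f_n(x)|}{|f_n(x)-f_n(x-t)|}\le\frac{C(K)}\delta .$$

Suitable representatives of $b_n$ converge in $L^1_{\rm loc}$, and $\int_0^1e^{ib}\ne0$. So the normalizing rotations converge, and $z_n\to z$ locally uniformly. In particular $f_n(1)=z_n(1)\to z(1)>0$.

By (Q3), every subsequence has a further subsequence along which $f_n\to\tilde f$ and $\sigma_n\to\tilde\sigma$, with both limits homeomorphisms. Then $\tilde f=z\circ\tilde\sigma$ on $\mathbb R$. So $\tilde f$ maps $\mathbb U$ conformally onto the left side of $\Gamma_b$ and agrees with $z$ at $0,1,\infty$. Therefore $\tilde f=f$ on $\overline{\mathbb U}$ and $\tilde\sigma=\sigma$. $\square$

**Lemma 4.2.** *Let $f$ be a quasiconformal homeomorphism of $\mathbb C$ that is conformal on $\mathbb U$, with $F=\log f'\in\mathcal D^+$. Then $f$ is locally absolutely continuous on $\mathbb R$, with derivative $e^F$. If in addition $f(0)=0$, $f(1)>0$ and $\int_0^1|f'|=1$, then $f=f_b$ on $\mathbb U$ for some $b\in\hat{\mathcal T}$ with*
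$$\sigma_b\in\mathcal W,\qquad F=\log\sigma_b'+i\,b\circ\sigma_b .$$

*Proof.* By (H1) and (3.4), $f'(\cdot+i\varepsilon)\to e^F$ in $L^1_{\rm loc}$. This proves the first assertion.

Under the normalization, $\sigma(x)=\int_0^xe^{\operatorname{Re}F}$ belongs to $\mathcal W$. So $b=(\operatorname{Im}F)\circ\sigma^{-1}$ belongs to $\mathcal H_{\mathbb R}$, and $f=z_b\circ\sigma$ on $\mathbb R$. For $I=[x_1,x_2]$, we apply (3.2), Koebe's one-quarter theorem and (Q2) in turn:
$$|\sigma(I)|\lesssim|I||f'(\zeta_I)|\lesssim|f(\zeta_I)-f(x_1)|\lesssim|f(x_2)-f(x_1)| .$$
Thus $\kappa(b)>0$, $f=f_b$ and $\sigma=\sigma_b$. $\square$

**Lemma 4.3.** *If $b\in\hat{\mathcal T}$, then $\log f_b'\in\mathcal D^+$.*

*Proof.* The Poisson regularizations $b_n=b(\cdot+i/n)$ are real-analytic and tend to $b$. So they lie in $\hat{\mathcal T}$ for large $n$. Their curves are analytic, and the reflection principle extends $f_n$ holomorphically across $\mathbb R$ with $f_n'\neq0$.

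Put $F_n=\log f_n'$. On $\mathbb R$, the function $\operatorname{Im}F_n-b_n\circ\sigma_n$ is continuous with values in $2\pi\mathbb Z$, hence constant. By (H1), (H2) and Lemma 4.1, there are $\Phi_n\in\mathcal D^+$, bounded in norm, such that $\operatorname{Im}\Phi_n$ has the same continuous boundary values as $\operatorname{Im}F_n$.

By reflection, $\Psi=F_n-\Phi_n$ extends to an entire function. Koebe's distortion theorem and the bound $|y\Phi_n'|\le\|\Phi_n\|$ give $|y\Psi'(\zeta)|\le C$. On the circle $|\zeta|=R$ we have $|\zeta^2-R^2|=2R|y|$. The maximum principle therefore gives
$$|(\zeta^2-R^2)\Psi'(\zeta)|\le2CR\qquad(|\zeta|\le R).$$
Letting $R\to\infty$ shows that $\Psi'=0$.

Thus $F_n=\Phi_n$ in $\mathcal D^+$, and $\sup_n\|F_n\|<\infty$. Since $f_n\to f_b$ locally uniformly, Fatou's lemma finishes the proof. $\square$

**Proof of Theorem 2.1.** Openness was proved above. A normalized Weil–Petersson curve equals some $\Gamma_b$, by Proposition 2.1 and Lemma 4.2 applied to $g$. Conversely, each $\Gamma_b$ is a Weil–Petersson curve, by (Q1), Lemma 4.3 applied to $g_b$, and Proposition 2.1.

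For injectivity we use a familiar argument (cf. [Br]). If $\Gamma_b=\Gamma_{\tilde b}$, then $z_b=z_{\tilde b}$, so $k=(b-\tilde b)/2\pi$ is integer-valued. Since $|m|\le m^2$ for integers $m$,
$$\int_0^1\|k(\cdot+t)-k\|_{L^1}\frac{dt}{t^2}\le4\pi^2\|k\|^2<\infty .$$
So the difference quotients of $k$ tend to $0$ in $L^1$ along some sequence $t\to0$. Hence $k'=0$ as a distribution, and $k$ is constant. $\square$

Lemmas 4.2 and 4.3, together with this uniqueness, show that for every $b\in\hat{\mathcal T}$ we have $\sigma_b,\tau_b\in\mathcal W$ and
$$\log f_b'=\log\sigma_b'+i\,b\circ\sigma_b\in\mathcal D^+,\qquad\log g_b'=\log\tau_b'+i\,b\circ\tau_b\in\mathcal D^-. \tag{4.2}$$
Since $\tau_b=\sigma_b\circ h_b$, it follows that $h_b\in\mathcal W$ and
$$\log h_b'=\log g_b'-(\log f_b')\circ h_b. \tag{4.3}$$

## 5 Proof of Theorem 2.2

We first compare the topologies. Write $F=\log f'$, $G=\log g'$ and $w=\log h'$, with subscripts as before.

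**Proposition 5.1.** *For $b_n,b\in\hat{\mathcal T}$, the following are equivalent, all limits being in $\mathcal H$:*
$$(1)\ b_n\to b;\qquad(2)\ F_n\to F;\qquad(3)\ G_n\to G;\qquad(4)\ w_n\to w .$$

*Proof.* $(1)\Rightarrow(2)$. By Lemma 4.1, the $\sigma_n$ are uniformly quasisymmetric and converge pointwise to $\sigma$. The real and imaginary parts of $F_n$ have equal norms. So (4.2) and (H2) give
$$\|\log\sigma_n'\|=\|b_n\circ\sigma_n\|\le C\|b_n\|$$
with $C$ independent of $n$. Hence $\sigma_n\rightharpoonup\sigma$. Lemma 3.3 now gives
$$\operatorname{Im}F_n=b_n\circ\sigma_n\to b\circ\sigma=\operatorname{Im}F,$$
and $F_n\to F$ by (H1).

$(2)\Rightarrow(1)$. We have $\log\sigma_n'=\operatorname{Re}F_n\to\log\sigma'$. So $\sigma_n^{-1}\rightharpoonup\sigma^{-1}$ by Lemma 3.2. Lemma 3.3 gives $b_n=(\operatorname{Im}F_n)\circ\sigma_n^{-1}\to b$.

$(1)\Leftrightarrow(3)$ is proved in the same way, with $\tau$ in place of $\sigma$.

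$(1)\Rightarrow(4)$. We now know that $F_n\to F$, $G_n\to G$, $\sigma_n\rightharpoonup\sigma$ and $\tau_n\rightharpoonup\tau$. So $h_n=\sigma_n^{-1}\circ\tau_n\rightharpoonup h$. By (4.3) and Lemma 3.3, $w_n=G_n-F_n\circ h_n\to w$.

$(4)\Rightarrow(2)$. Lemma 3.2 gives $h_n\rightharpoonup h$. Projecting (4.3) to $\mathcal D^+$ gives $(F_n\circ h_n)^+=-w_n^+$ and $(F\circ h)^+=-w^+$. Lemmas 3.4 and 3.3 then yield
$$\|F_n-F\|\le\big\|\big((F_n-F)\circ h_n\big)^+\big\|\le\|w_n-w\|+\|F\circ h_n-F\circ h\|\to0.\qquad\square$$

It remains to identify the range of $b\mapsto\log h_b'$. The following fact is known [ST], and extensions of Beurling–Ahlfors type serve the same purpose in [WHS] and [WM1]. The final integration below is the one in [ST]. Because of (3.3), no smallness assumption is needed.

**Lemma 5.2.** $\mathcal W\subset\mathrm{WP}_0(\mathbb R)$.

*Proof.* Let $h\in\mathcal W$, with $h'=e^w$. Since $h$ is quasisymmetric, the Beurling–Ahlfors theorem [BA] says that
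$$E(x+iy)=\int_{-1}^1h(x+ty)k(t)\,dt,\qquad k(t)=\tfrac12+i\operatorname{sgn}t,$$
is a quasiconformal self-map of $\mathbb U$ with boundary values $h$. Differentiating,
$$2\bar\partial E=\int_{-1}^1e^{w(x+ty)}(1+it)k(t)\,dt,\qquad2\partial E=\int_{-1}^1e^{w(x+ty)}(1-it)k(t)\,dt .$$
The kernel $(1+it)k(t)$ has integral zero, and $(1-it)k(t)$ has real part $\frac12+|t|$. With $I=[x-y,x+y]$, it follows that
$$|\bar\partial E|\lesssim(|e^w-e^{w_I}|)_I,\qquad2|\partial E|\ge(e^w)_I\ge e^{w_I}.$$

Let $\mu=\bar\partial E/\partial E$. We use $|e^a-1|\le|a|e^{|a|}$, the Cauchy–Schwarz inequality, and (3.3) for $2w$. With constants depending on $\|w\|$, this gives
$$|\mu(x+iy)|^2\lesssim(|w-w_I|^2)_I\le\frac1{2y}\int_{-y}^y|w(x+t)-w(x)|^2dt .$$
Therefore
$$\iint_{\mathbb U}\frac{|\mu|^2}{y^2}\,dxdy\lesssim\iint_{\mathbb R^2}|w(x+t)-w(x)|^2\Big(\int_{|t|}^\infty\frac{dy}{2y^3}\Big)dt\,dx=\pi^2\|w\|^2<\infty .$$
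So $\mu\in\mathcal M$ and $h=f^\mu|_{\mathbb R}$. $\square$

**Proof of Theorem 2.2.** By Theorem 2.1 and (2.2), $b\mapsto h_b$ is a bijection of $\hat{\mathcal T}$ onto $\mathrm{WP}_0(\mathbb R)$. Every $h_b$ lies in $\mathcal W$, so Lemma 5.2 gives $\mathrm{WP}_0(\mathbb R)=\mathcal W$. Hence $b\mapsto\log h_b'$ maps onto $\mathcal H_{\mathbb R}$.

By Proposition 5.1, the three maps in (b) and (c) are homeomorphisms onto their images. (Injectivity follows by taking constant sequences.) Finally, (a) follows from the assertion for $\log g_b'$, together with (2.1) and (2.2). $\square$

**Remark.** Parts (a) and (b) show that $h\mapsto\log h'$ is a homeomorphism of $\mathrm{WP}_0(\mathbb R)$ onto $\mathcal H_{\mathbb R}$. Then (3.5) and Lemmas 3.2 and 3.3 show that $\mathrm{WP}_0(\mathbb R)$ is a topological group. Neither fact was used above.

## 6 Generalized Weil–Petersson homeomorphisms and proof of Theorem 2.3

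By Theorem 2.2(b), $\hat{\mathcal T}$ is homeomorphic to a Hilbert space, and so is contractible.

For $\hat{\mathcal T}_e$ we follow [SW, §8] and separate a parametrized curve into its speed and its shape. Given $u\in\mathcal H$, write $iu=p+iq$ with $p,q\in\mathcal H_{\mathbb R}$. Let $\sigma\in\mathcal W$ satisfy $\log\sigma'=p$, and put $b=q\circ\sigma^{-1}$. By Lemmas 3.2 and 3.3, the map $u\mapsto(p,b)$ is a homeomorphism of $\mathcal H$ onto $\mathcal H_{\mathbb R}\times\mathcal H_{\mathbb R}$, with inverse $(p,b)\mapsto b\circ\sigma-ip$.

The map $\gamma_u$ is a nonzero constant multiple of $z_b\circ\sigma$. So Theorem 2.1 shows that $u\in\hat{\mathcal T}_e$ if and only if $b\in\hat{\mathcal T}$. Thus $\hat{\mathcal T}_e$ corresponds to $\mathcal H_{\mathbb R}\times\hat{\mathcal T}$, which is open and contractible. $\square$
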